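\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\can}{\omega_{\mathrm{can}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{On symplectic realizations by the whole cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Poisson manifold has a symplectic realization by its entire cotangent bundle, with the canonical symplectic form, through a fiber bundle map isotopic to the standard projection.
\end{abstract}
\maketitle

\section*{Introduction}

A \textbf{symplectic realization} of a Poisson manifold $(M,\pi)$ is a surjective Poisson submersion
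\[ \mu:(S,\omega)\rmap (M,\pi)\]
defined on a symplectic manifold. Realizations always exist, by work of Karasev and Weinstein \cite{Kar,Wein,CDW}, and Crainic and M\u{a}rcu\c{t} \cite{CM} gave a formula for one. That formula has since been extended to Dirac structures \cite{FM}, to holomorphic Poisson structures \cite{BX} and to local groupoids \cite{CMS}; see \cite{Bur} for a recent survey. One can also keep the canonical form $\can$ of $T^*M$ and deform the projection $p:T^*M\rmap M$ instead \cite{Kar,CD}. These constructions work only near the zero section $M\subset T^*M$, or formally along it. We show that $(S,\omega)$ can always be taken to be the whole of $(T^*M,\can)$, with $\mu$ a bundle of Euclidean spaces. Manifolds are Hausdorff and second countable, and no compactness or integrability is assumed.

We first recall the result to be improved. Write $m_t$ for multiplication by $t$ in the fibers of $T^*M$.

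\begin{definition}[\cite{CM}]
A \textbf{Poisson spray} is a vector field $\V$ on $T^*M$ such that $dp(\V_\xi)=\pi^\sharp(\xi)$ for all $\xi\in T^*M$, and $m_t^*\V=t\V$ for all $t>0$.
\end{definition}

Sprays always exist. If $\varphi_t$ is the flow of $\V$, put
\[ \omega_\V:=\int_0^1\varphi_t^*\can\,dt,\qquad p_1:=p\circ\varphi_1 .\]
By \cite[Theorem 1 and equation (3)]{CM}, on some neighborhood of the zero section the form $\omega_\V$ is symplectic, $p$ is a Poisson map, and the fibers of $p$ and $p_1$ are symplectically orthogonal. Applying this to the spray $-\V$ of $-\pi$, and using $\varphi_1^*\omega_{-\V}=\omega_\V$, one sees that $p_1$ is anti-Poisson near the zero section.

In dimension at most one $\pi$ vanishes, and $p$ itself is Poisson for $\can$. In all other dimensions we prove the following.

\begin{theorem}\label{main}
Let $(M,\pi)$ be a Poisson manifold of dimension at least two and let $\V$ be a Poisson spray. There is a symplectic form $\omega$ on all of $T^*M$, equal to $\omega_\V$ near the zero section, with the following properties.
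\begin{enumerate}
\item[(a)] The projection $p:(T^*M,\omega)\rmap(M,\pi)$ is a symplectic realization.
\item[(b)] $\omega=\Phi^*\can$ for a diffeomorphism $\Phi$ of $T^*M$ which is isotopic to the identity relative to the zero section.
\item[(c)] There is a diffeomorphism $\Psi$ of $T^*M$, equal to $\varphi_1$ near the zero section, such that $p\circ\Psi:(T^*M,\omega)\rmap(M,-\pi)$ is a symplectic realization whose fibers are $\omega$-orthogonal to those of $p$.
\end{enumerate}
In particular there is a dual pair
\[ (M,\pi)\longleftarrow (T^*M,\can)\rmap (M,-\pi)\]
both legs of which are fiber bundles isomorphic to $p$.
\end{theorem}

\begin{example}\rm
Let $\pi_{ij}$ be any Poisson structure on $\R^n$. By (a) and (b), there is a diffeomorphism $(f_1,\dots,f_n,g_1,\dots,g_n):\R^{2n}\rmap\R^{2n}$ such that, for the standard bracket,
\[ \{f_i,f_j\}=\pi_{ij}(f_1,\dots,f_n)\quad\text{on all of }\R^{2n}.\]
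This is a global form of Lie's theorem on function groups (see \cite{Wein}). It needs no growth condition on $\pi$.
\end{example}

Property (a) alone follows from \cite{CM} by shrinking the fibers, but for compact $M$ this gives a form of finite volume. The point is to have (b) as well. Integration does not provide it either: a symplectic groupoid need not exist \cite{CF}, and when it does it need not be diffeomorphic to $T^*M$. (For surfaces its diffeomorphism type is determined in \cite{MT}.) Nor can one expect a natural formula, since the equivariant version of Theorem \ref{main} is false, as we show in the last section.

We deduce the theorem from a statement in which no Poisson structure appears. A \textbf{domain} in a symplectic manifold $(X,\Omega)$ is a closed subset $W$ which is a codimension zero submanifold with boundary. A \textbf{transverse system} on $W$ is a finite family $\mu=(\mu_1,\dots,\mu_r)$ of submersions $\mu_i:O\rmap M_i$, defined on an open neighborhood $O$ of $W$, whose fibers have dimension at least two and are transverse to $\partial W$. The last condition means that $\mu_i|_{\partial W}$ is a submersion. A \textbf{symplectic immersion} between open subsets of $X$ is a map $\rho$ with $\rho^*\Omega=\Omega$.

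\begin{theorem}\label{collar}
Let $(X,\Omega)$ be a symplectic manifold of dimension at least four, and let $W$ be a domain such that $X\setminus\Int W$ is a collar $\partial W\times[0,\infty)$. Let $\mu$ be a transverse system on $W$, defined on $O$, and let $C\subset\Int W$ be closed in $X$. Then there are a symplectic immersion $\rho:X\rmap O$ and diffeomorphisms $\sigma_i:X\rmap\Int W$, all equal to the identity on $C$, such that
\[ \mu_i\circ\rho=\mu_i\circ\sigma_i\qquad(i=1,\dots,r).\]
\end{theorem}

If $\mu_i$ is Poisson then so is the left hand side, while the right hand side has the same fibers, up to diffeomorphism, as $\mu_i|_{\Int W}$.

The proof is in the spirit of Gromov's $h$-principle \cite{Gro}, and it borrows several known devices. Graphs of Hamiltonians, and products of the identity with an area preserving planar map, are familiar from symplectic folding \cite{LM}. Fragmentation of Hamiltonian isotopies is due to Banyaga \cite{Ban}. Small functions with a large directional derivative come from the removal of singularities of Gromov and Eliashberg (see \cite{Gro}). We claim no novelty for these, or for the mere existence of an immersion $\rho$, which is easy. The work lies in controlling the fibers of $\mu_i\circ\rho$.

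The first step of the proof of Theorem \ref{main} can be taken at once. Write a vector in $T_{0_x}(T^*M)=T_xM\oplus T_x^*M$ as $v=(\overline v,\theta_v)$. By \cite[equations (1) and (2)]{CM},
\begin{equation}\label{zero}
(\omega_\V-\can)_{0_x}(v,w)=\pi(\theta_v,\theta_w).
\end{equation}
Hence the forms $\omega_u=\can+u(\omega_\V-\can)$, $u\in[0,1]$, are symplectic near $M$. Moreover $\omega_\V-\can=d\lambda$ near $M$, with $\lambda$ vanishing at the points of $M$. Moser's vector fields, defined by $i_{Y_u}\omega_u=-\lambda$, vanish along $M$. Multiply them by a cutoff function which equals $1$ near $M$ and is supported where all the $Y_u$ have length at most $1$ for some complete metric. The flow is then globally defined and fixes $M$. The inverse $\Phi_0$ of its time-one map is a diffeomorphism of $T^*M$, isotopic to the identity relative to $M$, and
\begin{equation}\label{Omega}
\Omega:=\Phi_0^*\can\quad\text{equals }\omega_\V\text{ near }M .
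\end{equation}
In Section \ref{proofs} we apply Theorem \ref{collar} to $(T^*M,\Omega)$, a thin disk bundle $W$ and the system $(p,p_1)$.

\section{Domains and their bumps}

We shall enlarge $W$ in small steps and carry $\mu$ along. Let $W,W'$ be domains in $(X,\Omega)$, and let $\mu$ be a transverse system on $W$, defined on $O$. A \textbf{transfer} of $\mu$ to $W'$ consists of a symplectic immersion $\rho:O'\rmap O$, defined on an open neighborhood of $W'$, and of diffeomorphisms $\sigma_i:W'\rmap W$, such that
\[ \mu_i\circ\rho=\mu_i\circ\sigma_i\quad\text{on }W' .\]
Then $\mu\circ\rho$ is a transverse system on $W'$. If $(\rho',\sigma_i')$ transfers it to $W''$, then $(\rho\rho',\sigma_i\sigma_i')$ transfers $\mu$ to $W''$. A symplectomorphism of $X$ which maps $W'$ onto $W$ gives a transfer of any $\mu$. We say that a transfer \textbf{fixes} a set if all its maps are the identity on that set. It is \textbf{compactly supported} if they are the identity outside a compact subset of $X$.

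\vspace*{.1in}
The \textbf{local model} is the following. Let $B$ be an open ball in the standard symplectic space $(\R^{2d},\omega_{\mathrm{st}})$, $d\geq1$, let $I=(0,1)$ and $\delta>0$, and put
\[ Q=B\times I,\qquad P=Q\times(-\delta,\infty),\qquad \Omega=\omega_{\mathrm{st}}+ds\wedge dt,\]
with coordinates $(x,t,s)$. A \textbf{bump} is a function $h\in C_c^\infty(Q)$ with $h\geq0$. It defines the domain
\[ H_h=\{s\leq h(x,t)\}\subset P.\]
We write $H=H_0$ and identify $\partial H$ with $Q$.

A function $h(x,t)$ is also a time-dependent Hamiltonian on $B$. We use the convention $i_{X_t}\omega_{\mathrm{st}}=d_xh$, and denote by $\gamma_h^t$ the flow starting at $t=0$. The map
\begin{equation}\label{Theta}
\Theta_h(x,t,s)=\big(\gamma_h^t(x),\,t,\,s+\widetilde h(x,t)\big),\qquad \widetilde h(x,t)=h(\gamma_h^t(x),t),
\end{equation}
is symplectic wherever it is defined, because $\Theta_h^*\omega_{\mathrm{st}}=\omega_{\mathrm{st}}+dt\wedge d\widetilde h$. It takes $\{s\leq0\}$ to $\{s\leq h\}$.

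Two bumps are \textbf{equivalent}, written $h_0\sim h_1$, if they are joined by a smooth family of bumps $h_u$, supported in a fixed compact set, such that $\gamma^1_{h_u}$ does not depend on $u$.

\begin{lemma}\label{holonomy}
If $h_0\sim h_1$, then some compactly supported symplectomorphism of $P$ maps $H_{h_0}$ onto $H_{h_1}$.
\end{lemma}

\begin{proof}
Let $K\subset Q$ be a product of a closed ball and a closed interval which contains all the supports. The maps $\Theta_{h_u}\Theta_{h_0}^{-1}$ form a symplectic isotopy of $Q\times\R$ taking the graph of $h_0$ to that of $h_u$. Since $\gamma^1_{h_u}$ is constant in $u$, the isotopy is the identity outside $K\times\R$. Let $F_u$ be its Hamiltonian. The isotopy preserves $t$, so $F_u$ does not depend on $s$. As $Q\setminus K$ is connected, we may normalize $F_u$ to vanish there. Choose $c\in C_c^\infty(-\delta,\infty)$ equal to $1$ near $[0,\max_{u}\max h_u]$. The isotopy generated by $c(s)F_u$ has compact support in $P$ and moves the graph of $h_0$ exactly as before.
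\end{proof}

We will use two \textbf{changes of time}. Fix smooth nondecreasing maps $\nu_1,\nu_2$ of $[0,1]$ onto itself whose derivatives are supported in $[0.2,0.3]$ and $[0.7,0.8]$ respectively. Whenever $1/\eps$ is a positive integer, put $t_j=j\eps$ and $I_j=[t_j,t_{j+1}]$, and define smooth maps $\kappa_1,\kappa_2:[0,1]\rmap[0,1]$ by
\[ \kappa_i(t_j+\eps v)=t_j+\eps\,\nu_i(v),\qquad v\in[0,1].\]
Their derivatives are bounded independently of $\eps$. The path $\gamma_h^{\kappa(t)}$ is generated by $\kappa'(t)h(x,\kappa(t))$. Interpolating linearly between $t$ and $\kappa_1(t)$, we get
\begin{equation}\label{heps}
h\sim h_\eps,\qquad h_\eps(x,t):=\kappa_1'(t)\,h(x,\kappa_1(t)).
\end{equation}

\vspace*{.1in}
A \textbf{slide} is a diffeomorphism of $Q$ of the form $\psi(x,t)=(x,T(x,t))$, where $\partial_tT>0$ and $T=t$ outside a compact set. Slides form a group. For a vector field $V$ on $Q$ we write $V(t)$ for its $\partial_t$-component, so that
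\begin{equation}\label{push}
\big((\psi_*V)(t)\big)\circ\psi=V(T).
\end{equation}

\begin{lemma}\label{slide}
Every slide extends to a compactly supported symplectomorphism of $P$ which preserves $H$.
\end{lemma}

\begin{proof}
The slides given by $(1-u)t+uT$ form an isotopy with compactly supported velocity $f_u\partial_t$. Let $c\in C_c^\infty(-\delta,\infty)$ equal $1$ near $0$. Along $\{s=0\}$, the Hamiltonian vector field of $-s\,c(s)f_u(x,t)$ equals $f_u\partial_t$.
\end{proof}

The slides that we need will be built from the following functions.

\begin{lemma}\label{tau}
Let $V$ be a vector field on $Q$, let $K\subset Q$ be compact and let $a\in C^\infty(Q)$. Assume that at each point of $K$ one of the functions $V^ja$, $j\geq0$, is nonzero. Then for all $\eta,A>0$ there is $\tau\in C_c^\infty(Q)$ such that $|\tau|\leq\eta$ everywhere and $V\tau>A$ on $K\cap\{a=0\}$.
\end{lemma}

\begin{proof}
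Choose $0<b\leq\eta/(2A)$ such that the flow $\vartheta_v$ of $V$ is defined near $K$ for $0\leq v\leq b$. For $N>0$ define, near $K$,
\[ E_v=\exp\Big(-N\int_0^v a^2\circ\vartheta_w\,dw\Big),\qquad \tau_0=-\int_0^bE_v\,dv .\]
Then $|\tau_0|\leq b$. From $VE_v=\partial_vE_v+Na^2E_v$ we get
\[ V\tau_0=1-E_b+Na^2\tau_0 .\]
By hypothesis $\int_0^ba^2\circ\vartheta_w\,dw>0$ on $K$, so $E_b<1/2$ on $K$ for large $N$. Take $2A\tau_0$ and cut it off outside a neighborhood of $K$.
\end{proof}

\section{Transfer across a bump}

In this section we show that a transverse system can be transferred across any bump. The bump is fixed in advance, whereas the neighborhood $O$ may be arbitrarily thin. We start with the case in which the fibers are transverse, over the support of the bump, to the slices $B\times\{(t,0)\}$.

\begin{lemma}\label{fold}
Let $\mu$ be a transverse system on $H\subset P$ and let $h$ be a bump. Assume that the partial derivatives $d_x\mu_i$ are surjective at all points of $\supp h\times\{0\}$. Then there is a compactly supported transfer of $\mu$ to $H_h$.
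\end{lemma}

\begin{proof}
By (\ref{heps}) and Lemma \ref{holonomy}, it suffices to transfer $\mu$ to $H_{h_\eps}$ for one $\eps$. We first make several choices which do not depend on $\eps$.

Choose a compact neighborhood $G\subset Q$ of $\supp h$ and $\delta_1>0$ such that $G\times[0,\delta_1]\subset O$ and all the $d_x\mu_i$ are surjective on this set. There is $C_0>0$ such that at each of its points, for each $i$ and each $v\in\R^2$, one can find $\xi\in\R^{2d}$ with
\begin{equation}\label{lift}
(\xi,v)\in\ker d\mu_i,\qquad|\xi|\leq C_0|v| .
\end{equation}
Since $h\geq0$, Taylor's formula gives $|d_xh|^2\leq2\|D^2h\|_\infty\,h$. Since $\kappa_1'$ is uniformly bounded, there are $L_1,C_1>0$ such that, for all $\eps$,
\begin{equation}\label{sqrt}
h_\eps<L_1,\qquad |d_xh_\eps|\leq C_1\sqrt{h_\eps}.
\end{equation}
For $0<\delta_0<1$, let $f:\R\rmap\R$ be smooth, with $f(s)=s$ for $s\leq\delta_0$, with $\delta_0\leq f'\leq1$, and with $f'(s)=\delta_0$ for $s\geq2\delta_0$. Fix $\delta_0$ so small that
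\begin{equation}\label{f}
f(L_1)<\delta_1,\qquad C_0C_1\sqrt s\,f'(s)\leq\tfrac13\quad\text{for }0\leq s\leq L_1 .
\end{equation}

\emph{The immersion.} On the open set $\{s<\delta_0\}\cup\{t\notin\eps\mathbb Z\}$ define $g(t,s)=(t,s)$ for $s<\delta_0$, and
\[ g(t,s)=\Big(t_j+\frac{t-t_j}{f'(s)},\ f(s)\Big)\qquad\text{for }t_j<t<t_{j+1}.\]
The two formulas agree where both apply, and $g$ preserves $ds\wedge dt$. Uniformly for $0\leq s\leq L_1$,
\begin{equation}\label{g}
g=(t,f(s))+O(\eps),\qquad\partial_sg=(0,f'(s))+O(\eps).
\end{equation}
Put $\rho(x,t,s)=(x,g(t,s))$. This is a symplectic immersion, equal to the identity near $H$. As $h_\eps$ vanishes near the times $t_j$, it is also defined on the compact set
\[ S=\{(x,t)\in\supp h_\eps,\ 0\leq s\leq h_\eps(x,t)\}.\]
The support of $h_\eps$ lies within $\eps$ of that of $h$. Hence, by (\ref{f}) and (\ref{g}), $\rho(S)\subset G\times[0,\delta_1]$ for small $\eps$. We restrict $\rho$ to
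\[ O'=\rho^{-1}(O)\cap\Big(\{s<\delta_0\}\cup\big(\Int G\times(-\delta,L_1)\big)\Big).\]
This is an open neighborhood of $H_{h_\eps}=H\cup S$, on which $\rho$ is the identity outside $G\times[0,L_1]$.

\emph{The diffeomorphisms.} Fix $i$, and consider the compact set $\Gamma\subset S\times[0,1]$ of all $(x,t,s,u)$ with $s=uh_\eps(x,t)$. At such a point, apply (\ref{lift}) at $\rho(x,t,s)$ with $v=\partial_sg$. The resulting vector $Y=\xi+\partial_s$ lies in $\ker d(\mu_i\circ\rho)$. By (\ref{sqrt}) we have $u|d_xh_\eps|\leq C_1\sqrt{uh_\eps}=C_1\sqrt s$. So, by (\ref{f}) and (\ref{g}),
\[ Y(s-uh_\eps)=1-u\,d_xh_\eps(\xi)\geq1-C_0C_1\sqrt s\,|\partial_sg|\geq\tfrac23-O(\eps).\]
Fix $\eps$ so small that this is positive. A partition of unity then gives a smooth family of vector fields $Y_u$, supported in a compact subset of $O'$ and tangent to the fibers of $\mu_i\circ\rho$, such that $Y_u(s-uh_\eps)=1$ on $\Gamma$. We have
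\[ (\partial_u+h_\eps Y_u)(s-uh_\eps)=0\]
on the whole hypersurface $\{s=uh_\eps\}$ of $P\times[0,1]$, because $h_\eps$ vanishes at its points outside $\Gamma$. Therefore the flow of $h_\eps Y_u$ maps $H$ onto $H_{uh_\eps}$ at time $u$. It also preserves $\mu_i\circ\rho$. Let $\sigma_i:H_{h_\eps}\rmap H$ be the inverse of its time-one map. Since $\rho$ is the identity on $H$,
\[ \mu_i\circ\rho=\mu_i\circ\rho\circ\sigma_i=\mu_i\circ\sigma_i .\qedhere\]
\end{proof}

The hypothesis of Lemma \ref{fold} is not a generic one. It fails wherever $t$ has a critical point along a fiber of $\mu_i|_Q$, and local maxima survive perturbation. Instead, we break the bump into many pieces and place each piece on slices which are good over its support.

\begin{lemma}\label{frag}
Let $V_1,\dots,V_r$ be nowhere vanishing vector fields on $Q$ and let $h$ be a bump. There are a slide $\psi$ and a bump $h'\sim h$ such that none of the functions $(\psi_*V_i)(t)$ has a zero on $\supp h'$.
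\end{lemma}

\begin{proof}
By induction on $r$, we may assume that $V_i(t)$ has no zero on $\supp h$ for $i<r$. Put $V=V_r$ and $a=V(t)$. Let $K\subset Q$ be a product of a closed ball and a closed interval whose interior contains $\supp h$.

\emph{Step 1: general position.} Since $V$ has no zeros, the equations
\[ VT_0=V^2T_0=\dots=V^{2d+2}T_0=0\]
define a submanifold of codimension $2d+2>\dim Q$ in the jet space $J^{2d+2}(Q,\R)$. By Thom's transversality theorem, there are functions $T_0$ arbitrarily close to $t$ whose jets avoid it. Let $\zeta\in C_c^\infty(Q)$ equal $1$ near $K$. For $T_0$ close to $t$, the function $t+\zeta(T_0-t)$ defines a slide which is $C^1$-close to the identity, and whose inverse maps $K$ into the interior of $\{\zeta=1\}$. Push all the $V_i$ forward by this slide. The assumption on $V_1,\dots,V_{r-1}$ is preserved, and by (\ref{push}) the new $V$ and $a$ satisfy the hypothesis of Lemma \ref{tau} on $K$.

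\emph{Step 2: the slide.} Let $X_t$ be the Hamiltonian vector field of $h$, and choose $\Lambda>0$ with
\begin{equation}\label{Lambda}
\sup_K|\partial_ta|\leq\Lambda,\qquad \sup_K|d_xa|\cdot\sup_K|X_t|\leq\Lambda .
\end{equation}
Let $w:\R\rmap[0,1]$ be smooth and $1$-periodic, equal to $0$ on $[0.1,0.4]$ and to $1$ on $[0.6,0.9]$. Choose $0<\eta<0.1$ with $\eta\sup|w'|\leq1/4$. Lemma \ref{tau} gives $\tau\in C_c^\infty(Q)$ with $|\tau|\leq\eta$ and $V\tau>5\Lambda$ on $K\cap\{a=0\}$. By compactness, for all small $\eps$,
\begin{equation}\label{Vtau}
V\tau>5\Lambda\quad\text{on }K\cap\{|a|\leq5\Lambda\eps\}.
\end{equation}
Define
\[ T(x,t)=t+\eps\,\tau(x,t)\,w(t/\eps).\]
For small $\eps$ we have
\begin{equation}\label{T}
\partial_tT\geq\tfrac12,\qquad |T-t|<0.1\,\eps,\qquad d_xT=O(\eps),
\end{equation}
so $T$ defines a slide $\psi$.

\emph{Step 3: the bump.} We modify $h$ separately on each interval $I_j$. Let $A_j\subset B$ be the projection of $\supp h\cap(B\times I_j)$. If $A_j$ is empty, put $h'=0$ on $B\times I_j$. Otherwise $A_j\times I_j\subset K$, provided $\eps$ is small. Put $a_j(x)=a(x,t_j)$. Choose $\chi:B\rmap[0,1]$ smooth, equal to $1$ on $\{|a_j|\leq3\Lambda\eps\}$ and supported in $\{|a_j|\leq4\Lambda\eps\}$.

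For $t\in I_j$, let $\gamma^t$ and $\alpha^t$ be the flows of $h$ and of $k:=\chi h$, both starting at time $t_j$. They are the identity outside $A_j$. The path $\beta^t=(\alpha^t)^{-1}\gamma^t$ is generated by
\[ l(x,t)=(h-k)(\alpha^t(x),t)\geq0 .\]
Let $x\in A_j$ satisfy $|a_j(x)|\leq\Lambda\eps$. By (\ref{Lambda}), the curve $\gamma^t(x)$ stays in $\{|a_j|\leq2\Lambda\eps\}$, and $k=h$ near this set. Hence $\alpha^t(x)=\gamma^t(x)$ and $l(x,t)=0$. Thus, for $t\in I_j$,
\begin{equation}\label{supports}
\supp l(\cdot,t)\subset A_j\cap\{|a_j|\geq\Lambda\eps\},\qquad \supp k(\cdot,t)\subset A_j\cap\{|a_j|\leq4\Lambda\eps\}.
\end{equation}
For $u\in[0,1]$ put $\kappa=(1-u)\kappa_1+u\kappa_2$. The path $\alpha^{\kappa(t)}\beta^{\kappa_1(t)}$, $t\in I_j$, goes from the identity to $\gamma^{t_{j+1}}$ for every $u$. It is generated by
\[ \kappa'(t)\,k\big(x,\kappa(t)\big)+\kappa_1'(t)\,l\big((\alpha^{\kappa(t)})^{-1}(x),\kappa_1(t)\big).\]
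This function is nonnegative and vanishes near the ends of $I_j$. Taking all $j$ together, we obtain a smooth family of bumps with constant time-one map. For $u=0$ it is $h_\eps$. For $u=1$, since $\kappa_2=t_j$ on the support of $\kappa_1'$ in $I_j$, it is
\[ h'(x,t):=\kappa_1'(t)\,l(x,\kappa_1(t))+\kappa_2'(t)\,k(x,\kappa_2(t)),\qquad t\in I_j .\]
By (\ref{heps}), $h'\sim h$.

\emph{Step 4: verification.} Let $z=(x,t)$ satisfy $\psi(z)\in\supp h'$. By (\ref{push}), we must show that $V_i(T)(z)\neq0$ for all $i$. By (\ref{supports}), there is $j$ such that $x\in A_j$ and one of the following holds:
\begin{enumerate}
\item[(i)] $T(z)\in t_j+\eps[0.2,0.3]$ and $|a_j(x)|\geq\Lambda\eps$;
\item[(ii)] $T(z)\in t_j+\eps[0.7,0.8]$ and $|a_j(x)|\leq4\Lambda\eps$.
\end{enumerate}
In case (i), (\ref{T}) gives $t\in t_j+\eps(0.1,0.4)$, so $T=t$ near $z$. By (\ref{Lambda}),
\[ |V(T)(z)|=|a(z)|\geq\Lambda\eps-0.4\Lambda\eps>0 .\]
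In case (ii), $t\in t_j+\eps(0.6,0.9)$, so $T=t+\eps\tau$ near $z$. Now $|a(z)|\leq5\Lambda\eps$, and (\ref{Vtau}) gives
\[ V(T)(z)=a(z)+\eps\,V\tau(z)>0 .\]
Finally, let $i<r$. In both cases $z$ lies within $\eps$ of $\supp h$, so $|V_i(t)(z)|$ has a positive lower bound independent of small $\eps$. By (\ref{T}), $V_i(T)=\partial_tT\cdot V_i(t)+O(\eps)$ is nonzero at $z$ once $\eps$ is small enough.
\end{proof}

We return to a symplectic manifold $X$ of dimension $2d+2\geq4$. We say that a domain $W'$ is obtained from a domain $W$ by \textbf{adding a bump} if there are a symplectic chart $Q\times(-L,L)\subset X$ and a bump $h<L$ such that $W=W'$ outside the chart, while in the chart $W=\{s\leq0\}$ and $W'=\{s\leq h\}$.

\begin{lemma}\label{step}
Let $W'$ be obtained from $W$ by adding a bump, and let $C\subset\Int W$ be closed in $X$. Then every transverse system on $W$ has a transfer to $W'$ which fixes $C$.
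\end{lemma}

\begin{proof}
Shrink $Q$ slightly, and restore $I=(0,1)$ by an affine symplectic change of $(t,s)$. Then $N=Q\times(-\delta,L)$ is disjoint from $C$ for some $0<\delta<L$. Regard $N$ as a subset of the model $P$. The restriction of $\mu$ to $O\cap N$ is a transverse system on $H$.

The kernel of $d(\mu_i|_Q)$ is a vector bundle of positive rank over the contractible manifold $Q$, so it has a nowhere vanishing section $V_i$. Take $\psi$ and $h'$ from Lemma \ref{frag}, and extend $\psi$ by Lemma \ref{slide}. Then $\psi^{-1}$ transfers $\mu$ to the system $\mu'=\mu\circ\psi^{-1}$ on $H$. Along $\supp h'$, the vector $\psi_*V_i$ lies in the kernel of the submersion $\mu_i'|_Q$ and is transverse to the slices $B\times\{t\}$. Hence $d_x\mu_i'$ is surjective there. Lemma \ref{fold} transfers $\mu'$ to $H_{h'}$, and Lemma \ref{holonomy} transfers the result to $H_h$.

The composite $(\rho,\sigma_i)$ is the identity outside a compact set $K\subset P$. Extend $\sigma_i$ by the identity to a diffeomorphism $W'\rmap W$. Choose $L'$ with $\max h<L'<L$, restrict $\rho$ to $\{s<L'\}$, and extend it by the identity on $O\setminus(K\cap\{s\leq L'\})$. This is the required transfer.
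\end{proof}

\section{The proofs of the theorems}\label{proofs}

Let $X$ and $W$ be as in Theorem \ref{collar}, and put $Y=\partial W$. A function $f\in C_c^\infty(Y)$ with $f\geq0$ defines the domain
\[ W_f=W\cup\{(y,v)\in Y\times[0,\infty):v\leq f(y)\}.\]

\begin{lemma}\label{chain}
If $f\leq f'$, then $W_{f'}$ is obtained from $W_f$ by adding finitely many bumps in succession.
\end{lemma}

\begin{proof}
All functions $g,g'$ below are nonnegative and supported in $\supp f'$. Put $f_u=f+u(f'-f)$, and fix $u_0\in[0,1]$. We claim that every $y\in Y$ has a neighborhood $Y_y$ with the following property: if $g\leq g'$ are sufficiently $C^1$-close to $f_{u_0}$ and $g'-g$ is supported in $Y_y$, then $W_{g'}$ is obtained from $W_g$ by adding a bump.

A local defining function of a hypersurface can be completed to a system of Darboux coordinates. So there is a symplectic chart in which $W_{f_{u_0}}=\{s\leq0\}$ and the point $(y,f_{u_0}(y))$ is $(0,\frac12,0)$. After rescaling $(t,s)$, the chart contains a box $\overline B_3\times[0,1]\times[-2L,2L]$, where $B_1\Subset B_2\Subset B_3$ are balls centered at $0$. For $g$ close to $f_{u_0}$, the domain $W_g$ meets the box in $\{s\leq h_g(x,t)\}$, with $h_g$ small in the $C^1$ norm. We may therefore assume that $|h_g|<L/2$, and that the flow $\gamma^t$ of $h_g$ is defined on $B_2$ with
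\[ \overline B_1\subset\gamma^t(B_2)\subset B_3\qquad(0\leq t\leq1).\]
If $Y_y$ is small and $g,g'$ are as in the claim, then $W_{g'}\setminus W_g$ lies in $B_1\times[\frac14,\frac34]\times(-L,L)$. In the chart given by the restriction of $\Theta_{h_g}$ to $B_2\times I\times(-L,L)$, see (\ref{Theta}), the two domains become $\{s\leq0\}$ and $\{s\leq h\}$, where
\[ h(x,t)=(h_{g'}-h_g)(\gamma^t(x),t).\]
This is a bump on $B_2\times I$ and $h<L$, which proves the claim.

Choose functions $\chi_1,\dots,\chi_N\geq0$, each supported in some $Y_y$, whose sum is $1$ on $\supp f'$. For $u<u'$ close to $u_0$, the claim applies to consecutive terms of the sequence
\[ f_u+(u'-u)(f'-f)(\chi_1+\dots+\chi_j),\qquad j=0,\dots,N,\]
which goes from $f_u$ to $f_{u'}$. The lemma follows by compactness of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collar}]
Apply Lemma \ref{chain} to an increasing sequence of compactly supported functions which starts at $0$ and tends to $\infty$ pointwise. This gives domains $W=W^0\subset W^1\subset\cdots$, each obtained from the previous one by adding a bump, whose interiors cover $X$. Choose increasing sequences of compact sets $D_j\subset\Int W^j$ and $D_j'\subset\Int W$ whose interiors cover $X$ and $\Int W$ respectively.

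We construct transfers $(\rho^j,\sigma_i^j)$ of $\mu$ to $W^j$ inductively, starting from the identity. Put $C_{-1}=C$. Given the $j$-th transfer, put
\[ C_j=C_{j-1}\cup D_j\cup\bigcup_i(\sigma_i^j)^{-1}(D_j').\]
This set is closed in $X$ and lies in $\Int W^j$. By Lemma \ref{step}, the system $\mu\circ\rho^j$ has a transfer to $W^{j+1}$ which fixes $C_j$. Composing the two transfers gives $(\rho^{j+1},\sigma_i^{j+1})$, which agrees with $(\rho^j,\sigma_i^j)$ on $C_j$.

The sequences $\rho^j$ and $\sigma_i^j$ are thus eventually constant near each point of $X$. Their limits are a symplectic immersion $\rho:X\rmap O$ and injective local diffeomorphisms $\sigma_i:X\rmap\Int W$. They are the identity on $C$ and satisfy $\mu_i\circ\rho=\mu_i\circ\sigma_i$. Since $\sigma_i(C_j)=\sigma_i^j(C_j)\supset D_j'$ for every $j$, each $\sigma_i$ is surjective.
\end{proof}

Now let $(M,\pi)$ and $\V$ be as in Theorem \ref{main}, and let $\Omega$ be the form (\ref{Omega}). Fix an open neighborhood $O$ of the zero section on which $\varphi_t$ is defined for $t\in[0,1]$, $\Omega=\omega_\V$, $p$ is Poisson, $p_1$ is anti-Poisson, and the fibers of $p$ and $p_1$ are orthogonal.

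\begin{lemma}\label{disk}
There is a fiber metric on $T^*M$ whose unit disk bundle $W$ lies in $O$ and has the following properties. The pair $(p,p_1)$ is a transverse system on $W$, and there are diffeomorphisms
\[ e_0:T^*M\rmap\Int W,\qquad e_1:T^*M\rmap\varphi_1(\Int W),\]
equal to the identity near $M$, with $p\circ e_0=p\circ e_1=p$.
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $M$. For a positive function $b$ on $M$, put $q(\xi)=|\xi|^2/b(p(\xi))^2$ and $W=\{q\leq1\}$. The function $\V(|\xi|^2)$ is homogeneous of degree three, and $\V(b\circ p)=db(\pi^\sharp\xi)$. So on $\partial W$ we have
\[ |\V q|\leq c\cdot(b+|db|),\]
where $c$ is a continuous function on $M$ which does not depend on $b$. Take $b=\sum\eps_j\chi_j$, where $\{\chi_j\}$ is a locally finite partition of unity with compact supports and the $\eps_j>0$ are small. We can then arrange that $W\subset O$ and $|\V q|<2$ on $\partial W$. If $\E$ is the Euler vector field, then $\E q=2q$, hence
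\begin{equation}\label{out}
\E q>0,\qquad(\E-\V)q>0\qquad\text{on }\partial W.
\end{equation}
Homogeneity of the spray gives $\varphi_t(\lambda\xi)=\lambda\varphi_{\lambda t}(\xi)$. For $\xi\in O$ and $0<\lambda\leq1$, the curve $\xi_\lambda=\lambda\varphi_{1-\lambda}(\xi)$ therefore satisfies
\[ \xi_1=\xi,\qquad\varphi_1(\xi_\lambda)=\lambda\varphi_1(\xi),\qquad\lambda\frac{d\xi_\lambda}{d\lambda}=(\E-\V)_{\xi_\lambda}.\]
In particular $\E-\V$ is tangent to the fibers of $p_1$. Since $\E$ is tangent to those of $p$ and $\dim M\geq2$, (\ref{out}) shows that $(p,p_1)$ is a transverse system. It also shows that if $\xi\in\Int W$, then $\xi_\lambda$ cannot reach $\partial W$ as $\lambda$ decreases. So $\varphi_1(\Int W)$, like $\Int W$, is a fiberwise star-shaped open neighborhood of $M$.

Let $D$ be any such neighborhood. Choose $f:D\rmap(0,1]$ smooth and equal to $1$ near $M$, such that $f\E$ has bounded length for a complete metric on $D$. The flow $\vartheta_v$ of $f\E$ is complete, and its backward orbits converge to $M$. The point $\vartheta_v(\exp(-v)\xi)$ is independent of $v$ for large $v$, locally uniformly in $\xi$. This defines a smooth fiber preserving map $T^*M\rmap D$ which is the identity near $M$. Its inverse is $\xi\mapsto\exp(v)\vartheta_{-v}(\xi)$, again for large $v$.
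\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{collar} to $(T^*M,\Omega)$, the domain $W$ of Lemma \ref{disk}, the system $(p,p_1)$ and $C=\{q\leq\frac12\}$. We get a symplectic immersion $\rho:T^*M\rmap O$ and diffeomorphisms $\sigma_0,\sigma_1:T^*M\rmap\Int W$, all equal to the identity near $M$, such that
\[ p\circ\rho=p\circ\sigma_0,\qquad p_1\circ\rho=p_1\circ\sigma_1 .\]
The map $\Phi_1=\sigma_0^{-1}\circ e_0$ is a diffeomorphism of $T^*M$ equal to the identity near $M$. Define
\[ \Phi=\Phi_0\circ\Phi_1,\quad\omega=\Phi^*\can,\quad R=\rho\circ\Phi_1,\quad\Psi=e_1^{-1}\circ\varphi_1\circ\sigma_1\circ\Phi_1 .\]
Then $\Phi$ and $\Psi$ are diffeomorphisms of $T^*M$, and near $M$ we have $\omega=\omega_\V$ and $\Psi=\varphi_1$. The local diffeomorphism $R:T^*M\rmap O$ satisfies
\begin{equation}\label{R}
R^*\omega_\V=\Phi_1^*\Omega=\omega,\qquad p\circ R=p,\qquad p_1\circ R=p\circ\Psi .
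\end{equation}
Hence (a) and (c) follow from the corresponding properties of $p$ and $p_1$ on $(O,\omega_\V)$.

For (b), consider the diffeomorphisms $m_{1/u}\circ\Phi_1\circ m_u$, $0<u\leq1$. They fix $M$, and on any compact set they are the identity for small $u$. So they extend to $u=0$ as an isotopy, relative to $M$, from the identity to $\Phi_1$. Such an isotopy for $\Phi_0$ was constructed in the introduction.
\end{proof}

\section{Further remarks}

We end with some complements and with the limits of the result. By (\ref{R}), the form $\omega$ is still given by the integral of \cite{CM}, in the sense that
\[ \omega=\int_0^1(\varphi_t\circ R)^*\can\,dt,\]
where $R$ immerses each cotangent space in a small neighborhood of its origin. Also, both legs of the dual pair have connected fibers. Hence the two resulting copies of $C^\infty(M)$ are each other's centralizers for the canonical bracket on $C^\infty(T^*M)$.

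The canonical form was used only to obtain (\ref{Omega}). Let $\Omega'$ be any symplectic form on $T^*M$ for which the zero section is Lagrangian. After a vector bundle automorphism, $\Omega'-\can$ depends along $M$ only on the vertical components, as in (\ref{zero}), and Moser's argument applies unchanged. So Theorem \ref{main} also holds with $\omega=\Phi^*\Omega'$ in (b), if one drops the statement about isotopy.

The dimension of the realization cannot be lowered in general, since the fiber over a zero of $\pi$ is coisotropic of codimension $\dim M$. Completeness cannot be added either, since it forces $(M,\pi)$ to be integrable \cite{CF}. In Theorem \ref{collar}, fibers of dimension one must be excluded. Indeed, take $X=T^2\times T^*S^1=T^3\times\R$ with its projection to $T^3$, $W=T^3\times[-1,1]$ and $O=T^3\times(-2,2)$. Then $\rho\circ\sigma_1^{-1}$ would be a fiberwise immersion of intervals, hence injective. This is impossible, because $X$ has infinite volume and $O$ has finite volume.

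Finally, the form $\omega_\V$ inherits all symmetries of the spray, but a realization on $(T^*M,\can)$ cannot do so in general. Let $M=S^2$ be the unit coadjoint orbit in $\mathfrak{so}(3)^*=\R^3$, which has an invariant spray. We claim that there is no $SO(3)$-equivariant Poisson map $\mu:(T^*S^2,\can)\rmap S^2$. Suppose there is one, and let $J:T^*S^2\rmap\R^3$ be the moment map, so that $|J(\xi)|=|\xi|$. Equivariance and the Poisson property give
\[ \{J_a,\mu_b\}=\{\mu_a,\mu_b\}\qquad(a,b=1,2,3).\]
Hence $|J-\mu|^2$ commutes with the components of $\mu$. Being invariant, it is a function of $|\xi|$. Being unbounded, it has nonzero derivative on some shell $0<r_0<|\xi|<r_1$. On this shell $\mu$ commutes with $|J|$, so it is constant along the geodesic flow. That flow moves $\xi$ by rotations about the axis $J(\xi)$, so equivariance forces $\mu=\pm J/|J|$. Then
\[ \{\mu_1,\mu_2\}=\pm\frac{\{J_1,\mu_2\}}{|J|}=\pm\frac{\{\mu_1,\mu_2\}}{|J|}.\]
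Since $\{\mu_1,\mu_2\}=\pm\mu_3$ is nonzero on a dense subset of the shell, $|J|=1$ on the whole shell, which is absurd. So the choices made in our construction cannot all be made invariantly.

\end{document}
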